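\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\uu}{\mathfrak u}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathfrak h}
\newcommand{\gm}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\chi_{\mathrm{alg}}}
\newcommand{\md}{m_{\mathrm{disc}}}
\newcommand{\ol}{\overline}

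\begin{document}

\title{Discrete Series Multiplicities in Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an arithmetic subgroup of an absolutely simple adjoint group of rank $n$ over a totally real field of degree $d$, whose group of real points is noncompact and has a discrete series. We prove that, once $n$ exceeds an absolute constant, the elliptic and parabolic terms of the $L^2$-Lefschetz formula add up to at most $(C/n)^{dn}$ times the identity term. The constant $C$ does not depend on the field, the group, the lattice or the weight. It follows that the average multiplicity in a regular $L$-packet is the covolume times the formal degree, up to this relative error. For cocompact $\Gamma$ the same holds for each member of the packet. We also obtain the size and the sign of the Euler characteristic of $\Gamma$ with arbitrary irreducible algebraic coefficients.
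\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an absolutely simple adjoint group of absolute rank $n$ over a totally real field $F$, of degree $d$ and discriminant $D_F$. Write $\GG$ for the identity component of $G(F\otimes\R)$. We assume that $\GG$ is noncompact and has a compact Cartan subgroup, so that it has a discrete series. Let $\Gamma\subset G(F)\cap\GG$ be an arithmetic subgroup, not necessarily a congruence subgroup. Up to compact factors, this accounts for every irreducible arithmetic lattice in a connected adjoint semisimple Lie group with a discrete series. By Margulis's theorem it accounts for every irreducible lattice when the real rank is at least two.

Given a discrete series representation $\pi$ of $\GG$, one would like to know its multiplicity $\md(\pi,\Gamma)$ in $L^2(\Gamma\backslash\GG)$. For an irreducible finite-dimensional representation $E$, let $\Pi_E$ be the packet of discrete series having the infinitesimal character of $E$. Call $E$ and the members of $\Pi_E$ regular if the highest weight of $E$ is regular on each noncompact factor of $\GG$. If $\Gamma$ is cocompact and torsion-free, and $\pi$ is regular, then
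\begin{equation}\label{langlands}
\md(\pi,\Gamma)=\vol(\Gamma\backslash\GG)\deg(\pi),
\end{equation}
where $\deg(\pi)$ is the formal degree. This formula goes back to Langlands \cite{Lan} and Hotta--Parthasarathy \cite{HP}.

In general there are correction terms from torsion and from cusps. For congruence subgroups, Arthur \cite{Ar} expressed the sum of the multiplicities over a regular packet through $p$-adic orbital integrals (see also \cite{GKM}). Spallone \cite{Sp} conjectured a formula for each multiplicity in terms of Kottwitz's stable distributions, and Peng \cite{Pe} proved such a formula. The orbital integrals are hard to evaluate. Ta\"ibi \cite{Ta} has computed them at level one for classical groups of small rank. For a general lattice, the formulas do not by themselves tell us whether a multiplicity is nonzero.

One therefore asks when (\ref{langlands}) is approximately true. This is known in towers of subgroups \cite{DW,Sa}, for large level or weight \cite{ST,Da}, and along much more general sequences of lattices \cite{ABB,FHR}. In these results the noncompact Lie group is fixed, and the lattice must be small enough, or the weight large enough, in terms of it.

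Less is known when the group varies. Borel and Prasad \cite{BP} showed that the main term tends to infinity with the rank, for all arithmetic lattices. The effect of torsion or cusps in large rank has been estimated for particular families: by Bannai \cite{Ba} for definite unimodular lattices, and by Tai \cite{Tai} and Ma \cite{Ma} for Siegel and orthogonal modular varieties.

We show that large rank is sufficient on its own. Write $\ca(\Gamma)$ for the Euler characteristic of Wall and Serre. Write $\chi(\Gamma,E)$ and $\chi_{(2)}(\Gamma,E)$ for the Euler characteristics of the ordinary cohomology and the $L^2$-cohomology of $\Gamma$ with coefficients in $E$.

\begin{thm}\label{main}
There are absolute constants $n_0$ and $C$ with the following property. Suppose that $n\ge n_0$, and put
\[
\eps=(C/n)^{dn}D_F^{-n/2}.
\]
Let $\Gamma$ and $E$ be arbitrary.
\begin{enumerate}
\item The quotients of $\chi(\Gamma,E)$ and of $\chi_{(2)}(\Gamma,E)$ by $\ca(\Gamma)\dim E$ lie within $\eps$ of $1$.
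\item If $E$ is regular, then
\[
\left|\frac1{|\Pi_E|}\sum_{\pi\in\Pi_E}\frac{\md(\pi,\Gamma)}{\vol(\Gamma\backslash\GG)\deg(\pi)}-1\right|\le\eps .
\]
\item If $\pi$ is regular and $\Gamma$ is cocompact, then
\[
\left|\frac{\md(\pi,\Gamma)}{\vol(\Gamma\backslash\GG)\deg(\pi)}-1\right|\le\eps .
\]
\end{enumerate}
\end{thm}

Enlarge $n_0$ so that $\eps\le\frac12$.

\begin{cor}\label{maincor}
Suppose that $n\ge n_0$. Then every regular packet meets the discrete spectrum of every $\Gamma$, and every regular discrete series occurs for every cocompact $\Gamma$. The ordinary Euler characteristic of $\Gamma$ is nonzero and has the sign of $\ca(\Gamma)$. Up to isomorphism and conjugacy, only finitely many triples $(F,G,\Gamma)$ with $n\ge n_0$ have $\dim H^*(\Gamma,\Q)$ below a given bound.
\end{cor}

The theorem has three limitations. For noncompact quotients we do not separate the members of a packet. For nonregular weights we estimate Euler characteristics and not multiplicities. Finally, our $n_0$ is large.

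Here is the idea of the proof. Each correction term is attached to a homogeneous space $G/I$, say of dimension $c$, and is bounded by a product of local volumes on that space. Each real place contributes at most $(C/n)^{c/2}$, by Bishop's volume inequality. We must show that all the finite places together lose at most $C^{dc}$.

At one place we bound the volume by the degree of a variety, which is at most $C^c$. This requires no knowledge of the orbital integral, and applies to wildly ramified elements. The principle that a degree bounds a $p$-adic volume is due to Serre and Oesterl\'e \cite{Oe}. We cannot afford this loss at every bad place, since their number is unbounded. At the primes dividing the order of a torsion element we descend to a centralizer, so that each root is charged to only one prime. At the remaining large bad primes we prove a gain, by comparing two gradings of a matrix algebra. Cusps are handled in the same way as torsion, by representing them by integral cocharacters.

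The paper is organized as follows. Section \ref{prelim} fixes notation. In Section \ref{euler} we state the main estimate, Theorem \ref{mass}. The local volumes are bounded in Section \ref{local}, and Theorem \ref{mass} is proved in Section \ref{global}. In Section \ref{mult} we deduce Theorem \ref{main}.

\section{Preliminaries and Notation}\label{prelim}

The letter $C$ denotes an absolute constant, which may change from one occurrence to the next. We assume throughout that $n\ge3000$. Write $\tilde G$ for the simply connected cover of $G$, and $Z$ for its center. At a finite place $v$ of $F$, write $\OO_v$ for the ring of integers, $\kappa$ for the residue field, $q=q_v$ for its order, and $p$ for its characteristic.

\subsection{Classical Groups}

The group $G$ is classical. Thus there is a central simple algebra $B$ of degree $N$ over a field $F_B$, with an involution $*$, such that $G=\mathrm{Aut}(B,*)^\circ$ (see \cite[\S26]{KMRT}). In types B, C, D we have $F_B=F$ and $N\in\{2n,2n+1\}$. In type A we have $N=n+1$, and $F_B$ is a totally imaginary quadratic extension of $F$, because $\GG$ has a compact Cartan subgroup.

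Let $U=\{g:g^*g=1\}$ be the isometry group, and $\uu\subset B$ its Lie algebra. Over any extension of $F$, an element of $G$ is conjugation by a similitude $g$, which we call a lift. Over $\ol F$ the algebra $B$ becomes $\End(V)$, with $\dim V=N$, except in type A. There it becomes $\End(V)\times\End(V^*)$, and $\uu\cong\End(V)$.

\subsection{Pairs}\label{pairs}

\begin{defn}
A pair over an extension of $F$ is $\ph=(\lambda,\gm)$, where $\lambda$ is a cocharacter of $G$ geometrically conjugate to a (possibly empty) sum of distinct fundamental coweights, and $\gm$ is an element of finite order commuting with $\lambda$.
\end{defn}

Write $M$ for the centralizer of $\lambda$, and $I$ for the identity component of the centralizer $G_\ph$. Put
\[
c=\dim G-\dim I,\qquad D=\det(1-\Ad\gm;\ \Lie M/\Lie I).
\]
Then $D$ is a nonzero algebraic integer whose conjugates have absolute value at most $2^c$.

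Let $g$ be a lift of $\gm$, and let $e_i\in B$ be the projections onto the weight spaces of a lift of $\lambda$. These elements commute. We call their joint eigenspaces in $V$ the blocks of $\ph$, and put
\[
k=N-(\text{the largest dimension of a block}).
\]
There are at most $k+1$ blocks. In types B, C, D the bilinear form on $V$ pairs each block with exactly one block, and at most two blocks are self-dual. So the stabilizer of the blocks in $U$ is geometrically a product of at most $k+1$ classical groups, at most two of them orthogonal. Hence $I$ has index at most $2$ in the stabilizer of $(g,(e_i))$ in $G$.

Choose a basis of $V$ adapted to the blocks. In types B, C, D, arrange that each basis vector $i$ pairs nontrivially with exactly one basis vector $i^*$. Then $*$ permutes the lines spanned by the matrix units, and fixes only those with index $(i,i^*)$. Let $b$ be the number of ordered pairs of basis vectors lying in different blocks.

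\begin{lemma}\label{size}
If $\ph\ne1$, then $kN\le b\le2kN$, $\ kN/3\le c\le2kN$, and $c\ge2n$.
\end{lemma}

\begin{proof}
We have $b=N^2-\sum m_i^2$, where the $m_i$ are the dimensions of the blocks. This gives the first statement. In type A we have $c=b$. Otherwise $|2c-b|\le2k$, since at most $2k$ indices $i$ are separated from $i^*$. Finally, the span of the roots outside $I$ is stable under the Weyl group of $I$ and under the reflections in those roots. So it is the whole space, and there are at least $2n$ such roots.
\end{proof}

In particular, a factor $C^{dn}$ or $C^{dkN}$ is at most $C^{dc}$.

\subsection{Measures}

The form $\beta(Z,Z')=\mathrm{Trd}(ZZ')$ on $\uu$ is $F$-valued. It is nondegenerate on $\Lie G$, on $\Lie I$, and on the orthogonal complement $\mm$ of $\Lie I$ in $\Lie G$. On a space over $F_v$ with a nondegenerate form, we use the measure $|\det\beta|_v^{1/2}\prod dz_i$, where $dz_i$ gives $\OO_v$ volume one, or is Lebesgue measure. This fixes measures on our groups and homogeneous spaces at every place, compatibly with quotients, isogenies and inner twists. A lattice on which $\beta$ is integral has volume at most one.

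\subsection{Buildings and Filtrations}\label{buildings}

For each finite place $v$ fix a point $x_v$ of the building $\BB(G)$ of $G(F_v)$, and let $K_v$ be its stabilizer. There is an equivariant map from $\BB(G)$ to the building of $\mathrm{PGL}_1(B\otimes F_v)$, carrying the apartment of a split torus into the apartment of a split torus containing it \cite{La}. For odd $p$ we use the identification of $\BB(G)$ with the fixed points of $*$ (see \cite{BT,PY}).

Thus $x_v$ determines a filtration $(B_r)_{r\in\R}$ of $B\otimes F_v$ by lattices, where a uniformizer of $F_v$ shifts $r$ by $1$. The order $B_0$ is normalized by $K_v$. A lift of an element of $K_v$ lies in $B_0^\times$ if its reduced norm is a unit. We assume that, for almost all $v$, the order $B_0$ is the completion of a fixed $*$-stable order of $B$. Then $K=\prod K_v$ is compact and open in $G(\Aff_f)$, and we put $\Gamma_K=G(F)\cap K$.

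\begin{defn}
A pair is integral at $v$ if $\gm\in K_v$ and $x_v$ lies in $\BB(M)$, the union of the apartments of the maximal split tori of $M$. It is integral if this holds at all finite places.
\end{defn}

If $\ph$ is integral at $v$, then $e_i\in B_0$ for all $i$.

Suppose that $p$ is odd, and let $\bar B=\bigoplus_{r\in\R/\Z}\bar B_r$ be the associated graded algebra over $\kappa$. The following facts are read off from the description of the building by norms in \cite{BT}. The filtration is $*$-stable, and the trace induces perfect pairings between $\bar B_r$ and $\bar B_{-r}$. If $v$ is unramified in $F_B$, then over $F_v^{\mathrm{ur}}$ the filtration comes from a splittable norm on $V$. In that case $\bar B\otimes\bar\kappa$, or its first factor in type A, is $\End(\bar V)$ for an $\R/\Z$-graded space $\bar V=\bigoplus\bar V_a$. We then put
\[
l=l_v=N-\max_a\dim\bar V_a .
\]
If $v$ ramifies in $F_B$, then $\bar B_0$ is a product of matrix algebras whose degrees add up to $N$, and we put $l=N$. For almost all $v$ we have $l=0$. In this case $B_0$ is an Azumaya algebra, $G$ has a reductive model, and $K_v=G(\OO_v)$.

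\section{Euler Characteristics}\label{euler}

\subsection{Statement of Theorem}

Let $J$ be a connected reductive group over $\Q$, with maximal split central torus $A$, and let $\Lambda\subset J(\Q)$ be arithmetic. Call $J$ cuspidal if $J/A$ has a compact maximal torus over $\R$. By Harder's theorem \cite{Ha} (in the form used in \cite{Ar,GKM,Sp}), $\ca(\Lambda)=0$ unless $J$ is cuspidal, and in that case
\begin{equation}\label{harder}
|\ca(\Lambda)|=w(J)\,\frac{\vol(\Lambda\backslash J(\R)/A(\R)^+)}{\vol(\ol J(\R)/A(\R)^+)} .
\end{equation}
Here $\ol J$ is the inner form which is compact modulo $A$, and $w(J)$ is the index of the real Weyl group of an elliptic torus $T$ in its complex Weyl group. We have $1\le w(J)\le|H^1(\R,T)|\le2^{\dim T}$.

Call a pair over $F$ cuspidal if $\Res_{F/\Q}I$ is cuspidal. If in addition $I$ has a nontrivial split central torus, then $F=\Q$.

\begin{defn}
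The mass of a $\Gamma_K$-stable set $\mathcal S$ of integral pairs is
\[
\mu(\mathcal S)=|\ca(\Gamma_K)|^{-1}\sum_{\ph\in\Gamma_K\backslash\mathcal S}|\ca(\Gamma_{K,\ph})|,
\]
where $\Gamma_{K,\ph}$ is the stabilizer of $\ph$.
\end{defn}

Only cuspidal pairs contribute. Since $\ca$ is multiplicative in the index, the mass is unchanged if $\Gamma_K$ is replaced by a subgroup of finite index acting on the same set.

\begin{thm}\label{mass}
For each $c>0$, the set of integral pairs with $\dim G/I=c$ has mass at most $(C/n)^{dc/2}D_F^{-c/4}$.
\end{thm}

\subsection{Cusps and Torsion}

Let $\Gamma$ be an arithmetic subgroup. For a parabolic $F$-subgroup $P$ with unipotent radical $R$, possibly $P=G$, write $\Gamma_M$ for the image of $\Gamma\cap P$ in $M=P/R$. For $\gm\in\Gamma_M$ of finite order, write $\Gamma_{M,\gm}$ for its centralizer, and put $c(P,\gm)=\dim G-\dim M_\gm$.

\begin{prop}\label{cusps}
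Theorem \ref{mass} implies that, for $n$ larger than an absolute constant,
\[
\sum_{(P,\gm)\ne(G,1)}2^{d\,c(P,\gm)/2}\,|\ca(\Gamma_{M,\gm})|\le(C/n)^{dn}D_F^{-n/2}\,|\ca(\Gamma)|,
\]
the sum being over $\Gamma$-conjugacy classes.
\end{prop}

\begin{proof}
The closure of $\Gamma$ in each $G(F_v)$ is compact, so we may choose the $x_v$ with $\Gamma\subset\Gamma_K$. A $\Gamma_K$-class of $(P,\gm)$ breaks into $\Gamma$-classes, and the indices of the stabilizers add up to $[\Gamma_K:\Gamma]$. These indices can only decrease on projecting to $M$. So it is enough to treat $\Gamma=\Gamma_K$.

Let $M_0$ be a rational Levi factor of $P$. By the Iwasawa decomposition there are $u_v\in R(F_v)$ with $x_v\in u_v\BB(M_0)$, and we may take $u_v=1$ for almost all $v$. We may multiply $u_v$ on the left by $R(F_v)\cap K_v$. Strong approximation for $R$ therefore gives a rational Levi factor $M$ with $x_v\in\BB(M)$ for all $v$.

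The retraction of $\BB(G)$ onto $\BB(M)$ along $R$ is $P(F_v)$-equivariant. Hence the Levi component of an element of $K_v\cap P(F_v)$ lies in $K_v$, and $\Gamma_M=\Gamma_K\cap M(F)$.

Let $\lambda$ be the central cocharacter of $M$ taking the value $1$ on the simple roots in $R$. Then $\ph=(\lambda,\gm)$ is an integral pair with $\Gamma_{K,\ph}=\Gamma_{M,\gm}$, and it determines $(P,\gm)$. Now multiply the bound of Theorem \ref{mass} by $2^{dc/2}$ and sum over $c\ge2n$.
\end{proof}

\section{Local Volumes}\label{local}

Fix a finite place $v$ and a pair $\ph\neq1$ which is integral at $v$. Put $X=G/I$. For $y\in X(F_v)$, write $\ph_y$, $g_y$, $e_{i,y}$ and $\mm_y$ for the conjugates of $\ph$, $g$, $e_i$ and $\mm$ by $y$. We wish to bound the volume of the open set
\[
Y_v=\{y\in X(F_v):\ph_y\text{ is integral at }v\}.
\]

\subsection{A Bound at Every Place}

Let $\psi$ be either the trivial pair, or $(\lambda,s)$ with $s$ a power of $\gm$. Let $H$ be its connected centralizer, with Lie algebra $\hh$. Let $b'$ be the number of ordered pairs of basis vectors lying in the same block of $\psi$, but in different blocks of $\ph$.

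\begin{prop}\label{crofton}
We have
\[
\vol\bigl(Y_v\cap(H/I)(F_v)\bigr)\le8\cdot16^{b'}\,|D|_v^{-1}\,\sup_y\vol(\mm_y\cap\hh\cap B_0),
\]
and the supremum is at most $1$.
\end{prop}

\begin{proof}
The last assertion holds because $\beta$ is integral on an order.

We first bound a degree. The variety of $N'\times N'$ matrices of corank at least $m$ has degree equal to the number of plane partitions in an $m\times m\times(N'-m)$ box, by the formulas of Giambelli and MacMahon. This number is at most $\binom{2m}{m}^{N'-m}\le4^{m(N'-m)}$. The idempotents $e$ of rank $m$ are cut out by a corank condition on $e$ and one on $1-e$. By B\'ezout's inequality they form a variety of degree at most $16^{m(N'-m)}$.

Now consider tuples of idempotents, one for each block of $\ph$, each having the rank of that block and acting on the block of $\psi$ containing it. They form a variety of degree at most $16^{b'}$. Impose the linear conditions that the idempotents add up to $1$ and, in types B, C, D, that $*$ permutes them as it permutes the projections onto the blocks of $\ph$. Idempotents adding up to $1$ are orthogonal, so by Witt's theorem the components of the resulting variety are $H$-orbits. Thus the orbit $\mathcal E$ of the block projections of $\ph$ is closed and has degree at most $16^{b'}$. The map $H/I\to\mathcal E$ has degree at most $2$, and
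\[
f(y)=\bigl(g_y,(e_{i,y})_i\bigr)
\]
is its composite with a linear map.

Let $Y=Y_v\cap(H/I)(F_v)$. For $y\in Y$, the element $g^{-1}g_y$ has reduced norm one and lifts an element of $K_v$. So $g_yB_0=gB_0$, and $f(Y)$ lies in the lattice $\mathcal L=gB_0\oplus\bigoplus_iB_0$. Let $\nu$ be the measure on $Y$ which gives volume one to the tangent lattices $(df_y)^{-1}(\mathcal L)$.

Put $c'=\dim H/I$, and let $\ell:\mathcal L\to\OO_v^{c'}$ be a linear map. Each fibre of $\ell\circ f$ has at most $2\cdot16^{b'}$ isolated points. Hence the integral over $Y$ of the absolute value of the Jacobian of $\ell\circ f$ is at most $2\cdot16^{b'}$. For fixed $y$ and Haar-random $\ell$, this Jacobian is a unit with probability $\prod_{i=1}^{c'}(1-q^{-i})>\frac14$. Averaging over $\ell$ gives $\nu(Y)\le8\cdot16^{b'}$.

It remains to compare $\nu$ with our measure. The tangent space at $y$ is $\mm_y\cap\hh$, and $df_y(W)=([W,g_y],([W,e_{i,y}])_i)$. Write $W=W_0+W_1$, where $W_0=\sum e_{i,y}We_{i,y}$. Then $df_y(W)\in\mathcal L$ if and only if $W_1\in B_0$ and $(\Ad g_y^{-1}-1)W_0\in B_0$. So $\mm_y\cap\hh\cap B_0$ has index at most $|D|_v^{-1}$ in $(df_y)^{-1}(\mathcal L)$.
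\end{proof}

\subsection{The Tame Case}

In this subsection $p$ is odd and does not divide the order of $\gm$. Then $D$ is a unit. For $y\in Y_v$, the filtration on $\uu$ is the direct sum of the filtrations on $\mm_y$ and on the fixed space of $\ph_y$. Let $j=j(y)$ be the dimension of the part of the graded space of $\mm_y$ lying in nonzero degrees. The perfect pairings of Section \ref{buildings} show that $\mm_y\cap B_0$ has index $q^j$ in its dual lattice. Hence
\begin{equation}\label{lattices}
\vol(\mm_y\cap B_0)=q^{-j/2},\qquad\vol(\mm_y\cap B_{0+})=q^{-j/2}q^{-(c-j)} .
\end{equation}

\begin{lemma}\label{deficiency}
We have $j\ge kl/72$.
\end{lemma}

\begin{proof}
We may take $y=1$. For a space $W$ with an involution, let $t(W)$ be the dimension of its symmetric part minus that of its skew part. If $W$ is a semisimple algebra with involution having a faithful module of dimension $m$, then $|t(W)|\le m$.

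Suppose first that $v$ is unramified in $F_B$. Let $\tilde j$ be the codimension of the fixed space of $\ph$ in the part of $\End(\bar V)$ of nonzero degree. In type A we have $j=\tilde j$. The lift $g$ shifts the degrees in $\bar V$ by some $r\in\R/\Z$.

\emph{Case 1: $r=0$.} Then $\bar V$ is bigraded by blocks and by degrees. Choose a basis as in Section \ref{pairs}, adapted to both. It carries two partitions, whose largest parts have sizes $N-k$ and $N-l$. The number $\tilde j$ counts the ordered pairs of indices separated by both partitions.

There is a union $S_1$ of parts of the first partition with $k/3\le|S_1|\le N/2$, and a union $S_2$ of parts of the second with $l/3\le|S_2|\le N/2$. Put $a_i=|S_i|$ and $u=|S_1\cap S_2|$. Then
\[
\tilde j\ge2(a_1-u)(a_2-u)+2u(N-a_1-a_2+u)\ge a_1a_2/2\ge kl/18 .
\]
Indeed, if $a_1\le a_2$, the first term suffices when $u\le a_1/2$, and the second otherwise.

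In types B, C, D we have $j\ge(\tilde j-f)/2$, where $f\le2\min(k,l)$ counts the indices $i$ separated from $i^*$ by both partitions. It is enough to show that $\tilde j\ge2f$. If $\max(k,l)\ge N/3$, then $\tilde j\ge N\min(k,l)/54\ge2f$. Otherwise both largest parts are self-dual, so each index counted by $f$ lies outside both of them. It is then separated from at least $N-k-l>0$ indices lying in both, and again $\tilde j\ge2f$.

\emph{Case 2: $r\ne0$.} Then $g$ moves every $\bar V_a$, so each has dimension at most $N/2$. The part of $\End(\bar V)$ of nonzero degree has dimension at least $N^2/2$, and at most half of it is fixed. So $\tilde j\ge N^2/4$. In types B, C, D, apply the bound on $t$ to $\End(\bar V)$, to its degree zero part, and to their fixed algebras. This gives $j\ge(\tilde j-4N)/2\ge N^2/16$.

\emph{Case 3: $v$ ramifies in $F_B$.} Let $W$ be the sum of the nontrivial isotypic parts of $\bar B_0$ under $\ph$. The corresponding subspace of $\bar B$ has dimension $2c$. A uniformizer of $F_B$ identifies $\bar B_0$ with $\bar B_{1/2}$, so $\dim W\le c$.

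We claim that $|t(W)|\le4k$. If $k\ge N/2$, this follows from $|t(W)|\le2N$. If $k<N/2$, the projection $e$ onto the largest block is a $*$-fixed element of $B_0$. The pair acts trivially on $e\bar B_0e$, and $*$ exchanges $e\bar B_0(1-e)$ with $(1-e)\bar B_0e$. Only $(1-e)\bar B_0(1-e)$ and its fixed algebra contribute, so $|t(W)|\le2k$.

It follows that $c-j\le(c+4k)/2$. Since $c\ge kN$ in type A, we get $j\ge kN/4$.
\end{proof}

For a connected reductive group $J$ over $\kappa$, recall that
\begin{equation}\label{order}
q^{-\dim J}|J(\kappa)|=\prod_i(1-\zeta_iq^{-d_i}),
\end{equation}
where the $\zeta_i$ are roots of unity and the $d_i$ are the degrees of the Weyl group. For a product of $m$ classical groups each degree occurs at most $2m$ times, so (\ref{order}) lies between $C^{-m}$ and $C^m$.

\begin{prop}\label{tame}
If $l=0$, then $I$ has a reductive model, and
\[
\vol(Y_v)\le q^{-c}\,|G(\kappa)|/|I(\kappa)| .
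\]
If $l>0$, then $\vol(Y_v)\le(C_1q^{-1/144})^{kl}$, for an absolute constant $C_1\ge1$.
\end{prop}

\begin{proof}
If $l\ge N/2$, use Proposition \ref{crofton} with $H=G$, together with (\ref{lattices}) and Lemma \ref{deficiency}.

Suppose that $l<N/2$. We are then in Case 1 above, and we may scale $g$ so that it lies in $B_0^\times$. The algebra $\mathcal Z$ generated by $g$ and the $e_i$ over the integers of $F_B\otimes F_v$ is $*$-stable, and is finite \'etale over $\OO_v$. Each $y\in Y_v$ gives a $*$-homomorphism $\iota_y:\mathcal Z\to B_0$, and at most two points give the same one.

Let $l=0$. Unimodular forms of a given type over $\OO_v^{\mathrm{ur}}$ are determined by their rank, as $p$ is odd. So over this ring any two $\iota_y$ are conjugate by an integral isometry, and each component of the stabilizer has an integral point. Hence $Y_v\subset(G/I)(\OO_v)$. The first assertion follows from (\ref{lattices}) and Lang's theorem.

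Let $l>0$, and put $K^+=U(F_v)\cap(1+B_{0+})$. Suppose that $\iota_y\equiv\iota_{y'}$ modulo $B_{0+}$. Put $u=\sum_e\iota_{y'}(e)\iota_y(e)$, where $e$ runs over the primitive idempotents of $\mathcal Z\otimes\OO_v^{\mathrm{ur}}$. Then $u\in1+B_{0+}$, and $u(u^*u)^{-1/2}\in K^+$ conjugates $\iota_y$ to $\iota_{y'}$. So the points with a given reduction $\bar\iota_y$ form at most two $K^+$-orbits. By the Cayley transform, each orbit has the volume of $\mm_y\cap B_{0+}$.

We count the reductions. Over $\bar\kappa$, their orbits under the isometry group of $\bar B_0$ are determined by the ranks of the block projections on the spaces $\bar V_a$. There are at most $(l+1)^k$ possibilities, since the ranks for a largest block are determined by the others. The isometry group is a product of at most $l+1$ classical groups, and each stabilizer is a product of at most $(k+1)(l+1)$ of them. The orbit of $\bar\iota_y$ has dimension $c-j$, so by Lang's theorem and (\ref{order}) it has at most $C^{kl}q^{c-j}$ rational points. By (\ref{lattices}) it contributes at most $C^{kl}q^{-j/2}$ to the volume. Now apply Lemma \ref{deficiency}.
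\end{proof}

\subsection{Descent}

We return to an arbitrary pair, integral at $v$. Let $s$ be the prime-to-$p$ part of $\gm$, and let $b_p$ be the number $b'$ for $\psi=(\lambda,s)$. It counts the ordered pairs of basis vectors with the same $\lambda$-weight whose eigenvalues differ by a nontrivial root of unity of $p$-power order. Put $p_0=(16C_1)^{288}$.

\begin{cor}\label{descent}
If $p>p_0$, then $\vol(Y_v)\le C^k16^{b_p}|D|_v^{-1}$. If moreover $b_p=0$, then the conclusions of Proposition \ref{tame} hold for $\ph$.
\end{cor}

\begin{proof}
The projection $G/I\to G/H$ maps $Y_v$ into the corresponding set for $\psi$. That set has volume at most $C^k$, by Proposition \ref{tame}. Each nonempty fibre is bounded by Proposition \ref{crofton}, applied at one of its points. If $b_p=0$, then $\ph$ and $\psi$ have the same blocks, and $H=I$.
\end{proof}

\section{Global Estimates}\label{global}

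Fix an integral cuspidal pair $\ph\ne1$. Its stable class is the set of $\ph_y$ with $y\in X(F)$. Let $\sigma$ be the Galois representation on $X^*(I)\otimes\mathbb C$, and let $L^*(1,\sigma)$ be the leading Laurent coefficient of its $L$-function at $1$.

\subsection{The Mass of a Stable Class}

The next result is the upper bound in the mass formula of Siegel and Weil; compare Borovoi--Rudnick \cite{BR}.

\begin{prop}\label{siegel}
The integral pairs in the stable class of $\ph$ have mass at most
\[
(C/N)^{dc/2}D_F^{-c/2}\,L^*(1,\sigma)\prod_{v<\infty}L_v(1,\sigma)^{-1}\vol(Y_v).
\]
\end{prop}

\begin{proof}
The group $\tilde G$ acts transitively on $X$. The stabilizers $J_y$ are connected, by Steinberg's theorem, and are inner forms of one another. Let $\tilde K$ be the preimage of $K$ in $\tilde G(\Aff_f)$, and put $\Lambda=\tilde G(F)\cap\tilde K$ and $Y=X(F)\cap\prod Y_v$. The set $Y$ maps onto our set of pairs, equivariantly and with finite fibres. So the mass is at most
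\begin{equation}\label{sumY}
|\ca(\Lambda)|^{-1}\sum_{y\in\Lambda\backslash Y}|\ca(\Lambda\cap J_y(F))| .
\end{equation}

Apply (\ref{harder}) to each term. The ratio of the volumes of the compact forms is at most $(2\pi)^n\vol(X_{\mathrm c})^d$, where $X_{\mathrm c}$ is the compact form of $X$ with the metric $-\beta$. The factor $(2\pi)^n$ allows for the split center. The Ricci curvature of a normal homogeneous space is at least $-\frac14$ times the Killing form, which here is at least $(N-2)/4$. By Bishop's inequality,
\[
\vol(X_{\mathrm c})\le\vol(S^c)\left(\frac{4(c-1)}{N-2}\right)^{c/2}\le(C/N)^{c/2}.
\]
Thus (\ref{sumY}) is at most $(C/N)^{dc/2}$ times the same expression with covolumes in place of Euler characteristics.

Consider the part of this last expression coming from one orbit $\tilde G(F)y$, and put $J=J_y$. By strong approximation for $\tilde G$, its $\Lambda$-orbits in $Y$ correspond to the double cosets $\tilde KhJ(F)$ with $h\in\tilde G(\Aff_f)$ and $hy\in\prod Y_v$. With Tamagawa measures, the covolumes belonging to one orbit $\tilde Khy$ add up to $\tau(J)/\vol(J(\Aff_f)\cap h^{-1}\tilde Kh)$. The covolume of $\Lambda$ is $1/\vol(\tilde K)$. So the part in question is $\tau(J)$ times the Tamagawa volume of $\tilde G(\Aff_f)y\cap\prod Y_v$.

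The number of rational orbits in $\tilde G(\Aff_f)y$ is at most
\[
|\ker^1(F,J)|\prod_{v\mid\infty}|H^1(F_v,J)|\le2^{dn}\,|\ker^1(F,J)| .
\]
By \cite{K88}, the number $\tau(J)\,|\ker^1(F,J)|$ is the order of the torsion in the Galois coinvariants of $\pi_1(J)$. Let $T$ be an elliptic maximal torus of $J$ at a real place. The coinvariants of $X_*(T)$ under complex conjugation map onto these Galois coinvariants, and the two groups have the same rank since $\ph$ is cuspidal. So the order in question is at most $2^n$.

Summing over the adelic orbits, we obtain at most $2^{(d+1)n}$ times the Tamagawa volume of $\prod Y_v$. This volume is $D_F^{-c/2}L^*(1,\sigma)\prod_vL_v(1,\sigma)^{-1}\vol(Y_v)$.
\end{proof}

\subsection{The Bad Places}

Let $S_1$ be the set of places above the primes $p$ with $p\le p_0$ or $b_p>0$. Let $S_2$ be the set of other finite places with $l_v>0$. Put $S=S_1\cup S_2$ and $Q=\prod_{v\in S}q_v$. These depend only on $K$ and on the geometric class of $\ph$. The groups $G$ and $I$ are unramified outside $S$. Write $Q_B$ for the product of the $q_v$ over the finite places ramified in $F_B$; these places lie in $S$.

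\begin{lemma}\label{S1}
We have $|S_1|\le Cdk$. The products $\prod_{v\in S_1}q_v$ and $\prod_{v\in S_1}\vol(Y_v)$ are at most $C^{dkN}$.
\end{lemma}

\begin{proof}
For each prime with $b_p>0$, join by an edge two blocks witnessing this. The resulting graph has no cycle, since nontrivial roots of unity of pairwise coprime orders cannot have product $1$. It has at most $k+1$ vertices, so there are at most $k$ such primes.

Every place above such a prime divides the determinant of $1-\Ad g$ on $B^\lambda/B^\ph$, where the superscripts denote fixed algebras. This determinant is a nonzero integer of $F$, of norm at most $2^{2db}$. That bounds the first product.

For the second, use Proposition \ref{crofton} with $H=G$ when $p\le p_0$, and Corollary \ref{descent} otherwise. We have $\sum_pb_p\le b\le2kN$, and $\prod_{v<\infty}|D|_v^{-1}\le2^{dc}$ by the product formula.
\end{proof}

\begin{lemma}\label{Lvalue}
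We have $L^*(1,\sigma)\le C^{dkN}D_F^5\,Q^{4k/N}Q_B$.
\end{lemma}

\begin{proof}
The fixed algebra of $\ph$ in $\uu$ is geometrically a sum of at most $k+1$ classical Lie algebras. Each summand $\mathfrak{gl}_m$ or $\mathfrak{so}_2$ has a central cocharacter, defined up to sign, and Galois permutes these up to sign. So the Galois representation on the center is a sum of representations induced from characters $\eta_i$ with $\eta_i^2=1$, of fields $F_i$ with $\sum[F_i:F]\le2k$. This representation is $\sigma$ in types B, C, D. In type A it is $\sigma\oplus\eta$, where $\eta$ is the character of $F_B/F$.

If $\eta_i$ is trivial, cuspidality forces $F_i$ to be $\Q$ or imaginary quadratic. Its leading coefficient is then $1$ or a quadratic $L$-value. So we need only consider nontrivial $\eta_i$.

Let $F_i'$ be the quadratic extension of $F_i$ defined by $\eta_i$. For $0<\delta\le\frac12$, the convexity bound \cite{Ra} gives
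\[
L(1,\eta_i)\le(2/\delta)^{[F_i:\Q]}\,|D_{F_i'}|^{\delta}.
\]
The extension $F_i'/F$ has degree at most $2N$ and is unramified outside $S$. By Hensel's bound for the different,
\[
|D_{F_i'}|\le\bigl(D_F\,Q\,((2N)!)^d\bigr)^{[F_i':F]} .
\]
Taking $\delta=N^{-2}$, we find that $\prod_iL(1,\eta_i)\le C^{dkN}(D_FQ)^{4k/N}$.

In type A, the relative class number of $F_B$ is at least $1$. The class number formula then gives $L(1,\eta)^{-1}\le C^d|D_{F_B}|^{1/2}\le C^dD_FQ_B$.
\end{proof}

\subsection{Counting Classes}

\begin{lemma}\label{stable}
The integral pairs geometrically conjugate to $\ph$ lie in at most
\[
C^{dk}\,4^{k|S|}\,D_F^4\,Q^{4k/N}
\]
stable classes.
\end{lemma}

\begin{proof}
By Steinberg's theorem, taking the commutator with $\gm$ in $\tilde G$ embeds $\Xi=G_\ph/I$ in $Z$. An element of $G_\ph$ multiplies $g$ by a scalar. If $k<N/2$, it preserves the largest block, so the scalar is $1$ and $|\Xi|\le2$. If $k\ge N/2$, then $|\Xi|\le N$. In both cases $|\Xi|\le2k\le2^k$.

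The stable class of a rational conjugate $\ph'=(\lambda',\gm')$ is determined by its fibre in $X$, which is a class in $H^1(F,\Xi)$. The image of this class in $H^1(F,Z)$ is the quotient of the coboundaries of $\gm'$ and $\gm$. If $\ph'$ is integral, this image comes from a $Z$-torsor over $\OO_v$, for every $v\notin S$.

Let $F'$ be the extension of degree at most $2$ over which $G$ becomes an inner form. Over $F'$, the group $Z$ is $\mu_m$ for some $m$, or $\mu_2\times\mu_2$. So $\Xi$ is a product of at most two groups $\mu_a$. On each factor our class restricts to an element of $F'^\times/F'^{\times a}$ whose valuations outside $S$ are divisible by $a$. By the unit theorem there are at most $a^{2d+2|S|}h$ such elements, where $h$ is the class number of $F'$. The kernel of restriction has order at most $|\Xi|$. Hence there are at most $|\Xi|^{1+2d+2|S|}h^2$ classes.

Minkowski's bound gives $h\le C^d|D_{F'}|\le C^dD_F^2Q$, which suffices when $k\ge N/2$. When $k<N/2$ we have $\Xi\subset\mu_2$. Since $F'/F$ is unramified outside $S$, we may then count in $F^\times/F^{\times2}$, and replace $h$ by the class number of $F$.
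\end{proof}

\begin{lemma}\label{geometric}
The pairs over $F$ with a given value of $k\geq1$ lie in at most $C^{dkN}$ geometric conjugacy classes.
\end{lemma}

\begin{proof}
The ratios of the eigenvalues of $g$ form a Galois-stable set of at most $N^2$ roots of unity. Each therefore has degree at most $dN^2$ over $\Q$, which leaves at most $C^{dN}$ possibilities. For each of the $k$ basis vectors outside a largest block, record its eigenvalue and its $\lambda$-weight relative to that block. The relative weight takes at most $2N$ values. In types B, C, D, record also which block is dual to the chosen one. These data determine at most two geometric classes.
\end{proof}

\subsection{Proof of Theorem \ref{mass}}

\begin{proof}
For $v\notin S$, apply Corollary \ref{descent} and (\ref{order}). The factors of $|I(\kappa)|$ with $d_i=1$ cancel against $L_v(1,\sigma)^{-1}$. The remaining factors give
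\[
\prod_{v\notin S}L_v(1,\sigma)^{-1}\vol(Y_v)\le\prod_{m\ge2}\zeta(m)^{2d(k+2)}\le C^{dk}.
\]
For $v\in S$ we use $L_v(1,\sigma)^{-1}\le2^{k+1}\le4^k$.

Now combine Proposition \ref{siegel} with Lemmas \ref{Lvalue} and \ref{stable}. The integral pairs in one geometric class have mass at most
\begin{equation}\label{total}
C^{dkN}N^{-dc/2}D_F^{9-c/2}\ \max_\ph\ Q_B\prod_{v\in S}16^k\,q_v^{8k/N}\vol(Y_v),
\end{equation}
the maximum being over the integral pairs in that class.

By Lemma \ref{S1}, the places of $S_1$ contribute at most $C^{dkN}$. Let $v\in S_2$. If $v$ contributes to $Q_B$, then $l=N$. So by Corollary \ref{descent} the total contribution of $v$ is at most
\[
\bigl(16\,C_1\,q_v^{9/N-1/144}\bigr)^{kl}\le\bigl(16\,C_1\,q_v^{-1/288}\bigr)^{kl}\le1 .
\]

Finally, Lemma \ref{size} gives $kN\le3c$ and $9-c/2\le-c/4$. Thus (\ref{total}) is at most $(C/n)^{dc/2}D_F^{-c/4}$. By Lemma \ref{geometric}, summing over $k$ and over the geometric classes only changes $C$.
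\end{proof}

\section{Multiplicities}\label{mult}

We now deduce Theorem \ref{main} from Proposition \ref{cusps}.

\subsection{The Lefschetz Formula}

For an arithmetic group $\Lambda$ and a finite-dimensional complex representation $W$, Brown's formula \cite{Br} reads
\begin{equation}\label{brown}
\chi(\Lambda,W)=\sum_\gm\ca(\Lambda_\gm)\tr(\gm^{-1};W),
\end{equation}
the sum being over the conjugacy classes of elements of finite order. With Proposition \ref{cusps}, this gives the assertion about $\chi(\Gamma,E)$.

For $\chi_{(2)}$ we use the topological approach to Arthur's formula \cite{GKM}, in a form which applies to a single arithmetic group. Choose a neat normal subgroup $\Gamma'$ of finite index in $\Gamma$. Since $\GG$ has a compact Cartan subgroup, Nair's theorem \cite{Na} identifies the $L^2$-cohomology of $\Gamma'$ with the middle weighted cohomology of the reductive Borel--Serre compactification. On the stratum belonging to $P=MR$, the cohomology sheaves of the weighted complex are the local systems given by certain $M$-summands $W_P^i$ of $H^i(\mathfrak r,E)$, by \cite[\S17]{GHM}. Here $\mathfrak r$ is the Lie algebra of $\Res_{F/\Q}R$.

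Add the compactly supported Euler characteristics of the strata, and take invariants under $\Gamma/\Gamma'$. This gives
\[
\chi_{(2)}(\Gamma,E)=\sum_P\sum_i(-1)^i\chi_c(\Gamma_M\backslash\mathcal X_M,W_P^i).
\]
The outer sum is over $\Gamma$-conjugacy classes, and $\mathcal X_M$ is the symmetric space of $M$ modulo its split center.

By Poincar\'e duality, each term is, up to sign, of the form (\ref{brown}) for $\Gamma_M$ and a representation of the same dimension as $W_P^i$. The term $P=G$ is $\chi(\Gamma,E)$. Moreover
\[
\sum_i\dim W_P^i\le2^{d\dim R}\dim E\le2^{d\,c(P,\gm)/2}\dim E .
\]
So Proposition \ref{cusps} gives part (1).

By \cite{BC}, the $L^2$-cohomology is the relative Lie algebra cohomology of the discrete spectrum. Suppose that $E$ is regular, and take its contragredient as coefficients. By \cite{VZ}, only the members of $\Pi_E$ contribute, each by one dimension in the middle degree. The proportionality principle gives
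\[
|\ca(\Gamma)|\dim E=|\Pi_E|\vol(\Gamma\backslash\GG)\deg(\pi)
\]
for each $\pi\in\Pi_E$. Part (2) follows.

\subsection{The Cocompact Case}

Let $\pi\in\Pi_E$ be regular, and let $f_\pi$ be a pseudocoefficient \cite{CD}. A unitary representation with the infinitesimal character of $E$ is cohomological \cite{SR}, and hence lies in $\Pi_E$. So the spectral side of Selberg's trace formula at $f_\pi$ is $\md(\pi,\Gamma)$.

The orbital integrals of $f_\pi$ vanish at nonelliptic semisimple elements. If $\gm\in\Gamma$ is elliptic, it has finite order, and the identity component $J$ of its centralizer contains a compact Cartan subgroup $T$. Give $J$ the absolute value of its Euler--Poincar\'e measure. Then
\begin{equation}\label{selberg}
\md(\pi,\Gamma)=\vol(\Gamma\backslash\GG)\deg(\pi)+\sum_{\gm\ne1}|\ca(\Gamma_\gm)|\,O_\gm(f_\pi).
\end{equation}

\begin{lemma}\label{real}
We have $|O_\gm(f_\pi)|\le2^{dc/2}\dim E$, where $c=c(G,\gm)$.
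\end{lemma}

\begin{proof}
Let $\Omega$ and $\Omega_J$ be the complex Weyl groups of $T$ in $\GG$ and $J$. Let $\Delta$ be the Weyl denominator of $\GG$, let $\varpi$ be the product of the positive coroots of $J$, and let $\rho_J$ be the half-sum of its positive roots. Give $T$ volume one.

For regular $t\in T$, the orbital integral $O_t(f_\pi)$ is the complex conjugate of the character of $\pi$. So $\Delta(t)O_t(f_\pi)$ is a signed sum of exponentials $t^{-\omega\xi}$. Here $\xi$ is the Harish-Chandra parameter of $\pi$, and $\omega$ runs over the real Weyl group.

By Harish-Chandra's limit formula \cite{HC}, applying $\partial(\varpi)$ to this function and letting $t\to\gm$ yields $O_\gm(f_\pi)$ times a number of absolute value $a_J|\mathrm N_{F/\Q}D|^{1/2}$, where $a_J$ depends only on $J$. Testing the formula on a pseudocoefficient of $J$ shows that $a_J=|\Omega_J|\,\varpi(\rho_J)$. Since $|\mathrm N_{F/\Q}D|\ge1$, we obtain
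\[
|O_\gm(f_\pi)|\le\sum_{\omega\in\Omega_J\backslash\Omega}\frac{|\varpi(\omega\xi)|}{\varpi(\rho_J)} .
\]
The summands are the dimensions of distinct irreducible representations of $\Lie J$. By \cite{GKRS}, all of them occur in the tensor product of $E$ with the spin module of $\Lie\GG/\Lie J$. That module has dimension $2^{dc/2}$.
\end{proof}

Insert this bound in (\ref{selberg}), and apply Proposition \ref{cusps}. The main term is $|\ca(\Gamma)|\dim E/|\Pi_E|$, and $|\Pi_E|\le4^{dn}$. This gives part (3) after enlarging $C$, and completes the proof of Theorem \ref{main}.

The first assertions of Corollary \ref{maincor} are now immediate. For the last one, part (1) gives $\dim H^*(\Gamma,\Q)\ge\frac12|\ca(\Gamma)|$. Borel and Prasad \cite[\S7]{BP} have shown that only finitely many triples $(F,G,\Gamma)$ of absolute rank at least two have nonzero $|\ca(\Gamma)|$ below a given bound.

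{\bf Remark:} In part (3), regularity was used only on the spectral side. For every discrete series $\pi$ and every cocompact $\Gamma$, the same estimate holds for the index $\sum_{\pi'}\md(\pi',\Gamma)\tr\pi'(f_\pi)$.

\subsection{An Example}

Let $\Gamma=\Sp_{2n}(\Z)/\{\pm1\}$. Then $\ca(\Gamma)=2\prod_{i=1}^n\zeta(1-2i)$ by \cite{Ha}. So the moduli space of principally polarized abelian varieties of dimension $n$ has topological Euler characteristic
\[
2\prod_{i=1}^n\zeta(1-2i)\cdot\bigl(1+O((C/n)^n)\bigr).
\]

Now let $\lambda$ be the cocharacter belonging to the cusp of an isotropic line. The pair $(\lambda,1)$ has $c=2(2n-1)$, and its stabilizer is isomorphic to $\Sp_{2n-2}(\Z)$. Its orbit has mass
\[
\frac1{2\,|\zeta(1-2n)|}=\frac{(2\pi)^{2n}}{4\,(2n-1)!\,\zeta(2n)}\ge n^{-c/2}.
\]
Thus the exponent of $n$ in Theorem \ref{mass} cannot be improved.

\end{document}
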